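\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmno}{Informal Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\cou}{\psi_{\rm cou}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\mom}{\mathsf p}
\newcommand{\lev}{\mathsf t}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
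\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Steady Euler flows with arbitrary spatial frequencies\\ near the Couette flow at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We construct smooth steady Euler flows in the channel $\R\times[-1,1]$ that are quasi-periodic, or almost periodic, in the horizontal variable with \emph{any} prescribed frequencies. There is no Diophantine condition and no parameter is excluded. The stream functions can be taken arbitrarily close to that of the Couette flow in the critical space $H^{7/2}_y$. We determine exactly the Besov norms in $y$ in which such an approximation is possible, and we show that the Couette flow can be replaced by any smooth shear flow with a stagnation line, and by no other. For one frequency this settles the case $H^{3/2}$ of the vorticity left open by Lin and Zeng. Solutions bifurcating from several linear modes with prescribed frequencies and amplitudes are also obtained; for them the sharp space is $H^{5/2}_y$. The proof uses the vorticity inside the cat's eyes as a counterterm, which removes the small divisors.

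\tableofcontents

\section{Introduction}

Let $I:=(-1,1)$. A steady flow of an ideal fluid between two impermeable walls at $y=\pm1$ is described by a stream function $\psi:\R\times\bar I\to\R$ such that
\begin{equation}\label{euler}
\psi_x(\Delta\psi)_y-\psi_y(\Delta\psi)_x=0\,,\qquad \psi_x(x,\pm1)=0\,.
\end{equation}
Functions of $y$ alone, the shear flows, are solutions. The basic example is the Couette flow $\cou(y):=\frac12y^2$. Lin \& Zeng \cite{LZ} proved that non-shear periodic solutions accumulate at $\cou$ when the vorticity is measured in $H^\sigma$ with $\sigma<\frac32$, and that they do not when $\sigma>\frac32$. Franzoi, Masmoudi \& Montalto \cite{FMM} raised the same question for solutions that are quasi-periodic in $x$. Their theorem states that such solutions, of finite smoothness, exist near $\cou$ in $H^{7/2-}_y$ (now at the level of the stream function), for certain Diophantine frequency vectors indexed by a Cantor set of parameters. Here we remove all restrictions on the frequencies and we reach the critical exponent.

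\begin{thmno}
Let $\omega$ be any vector of positive frequencies, with finitely or countably many components. There are $C^\infty$ solutions $\psi(x,y)=\Psi(\omega x,y)$ of \eqref{euler} that have exactly these frequencies and such that $\Psi$ is arbitrarily close to $\cou$ in $C^s_\theta H^{7/2}_y$, for any given $s\ge3$. The exponent $\frac72$ cannot be increased.
\end{thmno}

The precise statements are Theorems \ref{thm.main} and \ref{thm.rigid}.

\medskip

Non-shear steady states are obstructions to inviscid damping, which holds near the Couette flow in Gevrey classes by the works of Bedrossian \& Masmoudi \cite{BM} and Ionescu \& Jia \cite{IJ}. After \cite{LZ}, traveling waves below the same threshold were found by Castro \& Lear \cite{CL}. Recently Guo, Luo \& Qin \cite{GLQ} constructed steady states in the infinite channel whose vorticity perturbation is compactly supported and small in $W^{\sigma,p}$, $\sigma<1+\frac1p$, and they proved rigidity of square integrable perturbations for $\sigma>1+\frac1p$. These results do not cover the critical exponent. In a different direction, Hamel \& Nadirashvili \cite{HN} showed that a flow in the channel whose speed is bounded away from zero is a shear flow.

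Spatially quasi-periodic solutions of elliptic equations are usually obtained by reading $x$ as a time and applying KAM theory; see Pol\'a\v cik \& Valdebenito \cite{PV} and the references in \cite{FMM}. For the Euler equations, small divisors can sometimes be avoided by gluing compactly supported vortices. This was done for time quasi-periodic solutions by Crouseilles \& Faou \cite{CF} and Enciso, Peralta-Salas \& Torres de Lizaur \cite{EPT}, and a similar gluing gives the steady states of Drivas \& Nualart \cite{DN}. In the plane these constructions use a region where the velocity is constant, so they do not produce stream functions close to $\cou$ in $C^2$.

We use instead the fact that the relation between vorticity and stream function may be chosen independently in each region of closed streamlines. In plasma physics this freedom goes back to the trapped particles of Bernstein, Greene \& Kruskal \cite{BGK}. For smooth Euler flows, related forms of flexibility appear in Elgindi \& Huang \cite{EH} and Huang, Xie \& Zhang \cite{HXZ}. We turn this freedom into a counterterm in the sense of Moser \cite{Mo}. Our counterterm is a function on the torus rather than a constant, and this is why no small divisor appears.

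\subsection{Main result}

Let $d\in\N\cup\{\infty\}$ and let $\omega=(\omega_j)_{j=1}^d$ have positive components. Let $K$ be the closure of $\{\omega x:x\in\R\}$ in $\T^d=(\R/2\pi\Z)^d$. It is a compact group, equal to $\T^d$ when the $\omega_j$ are rationally independent. We write $D:=\omega\cdot\pa_\theta$ for the derivative along the flow $\theta\mapsto\theta+\omega x$. If $d<\infty$, then $K$ is a torus and $C^s(K;E)$ has the usual meaning for a Banach space $E$. If $d=\infty$, only the derivatives $D^j$, $j\le s$, enter its definition.

\begin{defn}\label{def.sol}
A \emph{solution with frequency $\omega$} is a function $\Psi(\theta,y)$, in $C^s(K;H^m(I))$ for all $s,m$, such that $\Psi(\omega x,y)$ solves \eqref{euler} and no nonzero translation of $K$ leaves $\Psi$ invariant.
\end{defn}

By Pontryagin duality, the last condition says that the Fourier exponents of $x\mapsto\Psi(\omega x,\cdot)$ generate the whole group $\sum_j\Z\omega_j$, so that no frequency is lost. Every nonzero countable subgroup of $\R$ has this form. For $d=1$ the condition says that the minimal period is $2\pi/\omega_1$.

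Distances are measured in the Besov spaces $B^\sigma_{p,q}$ on $I$. The reader interested in Sobolev spaces may keep in mind that $B^4_{1,2}\subset H^{7/2}$ and $B^3_{1,2}\subset H^{5/2}$.

\begin{thm}\label{thm.main}
{\bf (Steady flows with arbitrary frequencies).}
Let $\omega$ be as above and let $\delta>0$, $q>1$. Let $\kappa\le d$ be a positive integer such that $\omega_1,\dots,\omega_\kappa$ are rationally independent (which is no condition if $\kappa=1$), and let $\xi\in\R^\kappa_{>0}$. Then the following hold.

\smallskip\noindent
$1)$ There is an even function $\psi_0\in C^\infty(\bar I)$ with
\begin{equation}\label{close}
\begin{aligned}
\|\psi_0-\cou\|_{B^4_{1,q}}+\|\psi_0-\cou\|_{W^{4,1}}&<\delta&&\text{if }\kappa=1\,,\\
\|\psi_0-\cou\|_{B^3_{1,q}}&<\delta&&\text{if }\kappa\ge2\,,
\end{aligned}
\end{equation}
such that $\psi_0'''/\psi_0'$ is smooth and $-\omega_1^2,\dots,-\omega_\kappa^2$ are Dirichlet eigenvalues of $-\pa_y^2+\psi_0'''/\psi_0'$, with even normalized eigenfunctions $\phi_1,\dots,\phi_\kappa$.

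\smallskip\noindent
$2)$ For every sufficiently small $\e>0$ there is a solution with frequency $\omega$, even in $\theta$ and in $y$, of the form
\begin{equation}\label{expansion}
\Psi_\e(\theta,y)=\psi_0(y)+\e\sum_{j=1}^\kappa\sqrt{\xi_j}\cos(\theta_j)\,\phi_j(y)+r_\e(\theta,y)\,,
\end{equation}
where $r_\e(\theta,\pm1)=0$ and
\begin{equation}\label{remainder}
\|r_\e\|_{C^s(K;H^m)}\le C_{s,m}\,\e^{\frac{11}4-\frac m2}\qquad\text{for all integers }s\ge0,\ m\ge2\,.
\end{equation}
In particular $r_\e=o(\e)$ in $C^s(K;H^3)$, and $\Psi_\e\to\psi_0$ in $C^s(K;H^5)$.
\end{thm}

Both lines of \eqref{close} are optimal, as the next theorem shows. Its first part assumes neither periodicity nor decay in $x$.

\begin{thm}\label{thm.rigid}
{\bf (Rigidity).}
$1)$ For $p\in(1,\infty]$ and $\beta\in(0,1)$ there is $\delta_0>0$ with the following property. Let $\psi\in C^2(\R\times\bar I)$ be a bounded solution of \eqref{euler} with $\Omega:=\Delta\psi\in W^{1,1}_{\rm loc}(\R\times\bar I)$. If
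\begin{equation}\label{small}
\|\Omega-1\|_{C^\beta(\R\times\bar I)}+\sup_{i\in\Z}\|\pa_y\Omega\|_{L^p((i,i+1);B^0_{\infty,1}(I))}\le\delta_0\,,
\end{equation}
then $\psi$ does not depend on $x$.

\smallskip\noindent
$2)$ Let $\psi_0\in C^\infty(\bar I)$ satisfy $\psi_0''>0$ on $\bar I$. Suppose that there is a family of solutions of the form \eqref{expansion}, with distinct $\omega_1,\dots,\omega_\kappa$, nonzero $\phi_j\in H^3\cap H^1_0$, and $r_\e=o(\e)$ in $C^3(K;H^3)$. Then $\kappa=1$.
\end{thm}

We write $(\sigma,q)\prec\sigma_0$ if either $\sigma<\sigma_0$, or $\sigma=\sigma_0$ and $q>1$.

\begin{cor}\label{cor}
{\bf (Exact thresholds).}
Fix $\omega$, an integer $s\ge3$, $\sigma>0$ and $p,q\in[1,\infty]$.

\smallskip\noindent
$(i)$ Solutions with frequency $\omega$ accumulate at $\cou$ in $C^s(K;B^\sigma_{p,q})$ if and only if $(\sigma,q)\prec3+\frac1p$.

\smallskip\noindent
$(ii)$ Let $\kappa\ge2$ and let $\omega_1,\dots,\omega_\kappa$ be rationally independent. Smooth shear flows $\psi_0$ that carry a family of solutions as in Theorem \ref{thm.rigid}-$2)$ accumulate at $\cou$ in $B^\sigma_{p,q}$ if and only if $(\sigma,q)\prec2+\frac1p$.

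\smallskip\noindent
$(iii)$ Let $T>0$ and $p>1$. There are smooth solutions of minimal period $T$ in $x$ with $\Delta\psi-1$ arbitrarily small in $B^\sigma_{p,q}((\R/T\Z)\times I)$ if and only if $(\sigma,q)\prec1+\frac1p$.
\end{cor}

Finally, we characterize the shear flows that can take the place of $\cou$.

\begin{thm}\label{thm.shear}
{\bf (General shear flows).}
Fix $\omega$, $s\ge1$, $q>1$ and $\psi_*\in C^\infty(\bar I)$. Solutions with frequency $\omega$ accumulate at $\psi_*$ in $C^s(K;B^4_{1,q})$ if and only if $\psi_*'$ vanishes at some point of $[-1,1]$.
\end{thm}

Some comments are in order.

\smallskip\noindent
1) {\it Comparison with \cite{FMM}.} Theorem \ref{thm.main} with $\kappa=1$ strengthens the Informal Theorem of \cite{FMM}. The frequencies are arbitrary and may be infinitely many, the solutions are $C^\infty$, and $H^{7/2-}$ is replaced by $H^{7/2}$. With $\kappa=d<\infty$ it gives an expansion of the type in \cite[Theorem 1.1]{FMM}, for every rationally independent $\omega$, with no frequency shift and no Cantor set.

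\smallskip\noindent
2) {\it Why there are two thresholds.} In the arXiv version of \cite{FMM}, the expansion with $\kappa=d$ is asserted at a shear flow close to $\cou$ in $H^3$. For $d\ge2$ this is excluded by Theorem \ref{thm.rigid}-$2)$, since $H^3\subset C^2$. The same embedding shows that the proximity estimate in \cite[Proposition 3.4]{FMM} is incompatible with the $2d+1$ critical points in \cite[Lemma 3.5]{FMM}. (The limit velocity profile used there has different one-sided slopes at the edge of the potential well, while solutions of $U''=QU$ with bounded $Q$ are $C^1$.) We use no result of \cite{FMM}. Corollary \ref{cor}-$(ii)$ gives the correct range for such expansions.

\smallskip\noindent
3) {\it The periodic endpoint and traveling waves.} Corollary \ref{cor}-$(iii)$ with $p=q=2$ puts the case $\sigma=\frac32$ of \cite{LZ} on the side of existence. Since $W^{4,1}(I)\subset C^3$, the vorticity can also be taken close to $1$ in $C^1$. If $\psi(x-ct,y)$ is a traveling wave, then $\psi-cy$ solves \eqref{euler} and has the same vorticity. Hence Theorem \ref{thm.rigid}-$1)$ covers traveling waves, and Theorem \ref{thm.shear} gives traveling waves near every smooth shear flow $\psi_*$, with any speed in the range of $\psi_*'$.

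\smallskip\noindent
4) {\it What is not claimed.} When $\kappa=1$, the frequencies $\omega_j$, $j\ge2$, appear only in $r_\e$, as they must by Theorem \ref{thm.rigid}-$2)$. Our flows are not analytic, and in general they do not solve a single equation $\Delta\psi=F(\psi)$. We do not study their stability, nor the critical exponent for the localized states of \cite{GLQ}.

\subsection{Strategy of the proof}

\noindent{\bf The shear equilibrium.} Let $U=\psi_0'$ and $L=-\pa_y^2+U''/U$. As in \cite{LZ}, we create a negative eigenvalue of $L$ by making $U''/U$ close to a Dirac mass at a zero of $U$. If this is done at one scale, it costs an amount of order one in the critical norm. We spread the mass over $N$ dyadic scales, and the cost drops to $N^{1/q-1}$. Several prescribed eigenvalues are obtained by inverse spectral theory, at the price of one derivative.

\smallskip\noindent{\bf Counterterms in the cat's eyes.} As in \cite{FMM}, we use one vorticity function for each interval of monotonicity of $\psi_0$, and we treat $x$ as a time. A linear solution of size $\e$ opens cat's eyes of width $\sqrt\e$ along a stagnation line. We add to the vorticity finitely many terms $b_l(x)G_l(\psi)$, with $b_l$ constant across each eye in which $G_l(\psi)\ne0$. Such terms are compatible with \eqref{euler}. They allow us to cancel, within a bounded distance, the oscillation produced by any source. The linearized operator then has a right inverse given by integrals along the flow.

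\smallskip\noindent{\bf The energy.} One direction cannot be controlled, because the counterterms preserve the energy of the spatial dynamics. We drop the corresponding scalar equation and prescribe the energy instead. The resulting problem is solved by a contraction, and the dropped equation is recovered at the end.

\smallskip\noindent{\bf Order of the parameters.} First $\psi_0$ is chosen, depending on $\omega,\delta,q$. Then the functions $G_l$ are chosen, depending also on $\xi$. Finally $\e$ is taken small. Constants may depend on everything except $\e$.

\paragraph{Outline of the paper.} Section \ref{sec.func} contains three elementary tools. The shear equilibria are built in Section \ref{sec.shear}. In Section \ref{sec.nonlin} we state a bifurcation theorem, deduce Theorems \ref{thm.main} and \ref{thm.shear} from it, and set up the equation. The right inverse is constructed in Section \ref{sec.inverse} and the bifurcation theorem is proved in Section \ref{sec.proof}. Section \ref{sec.rigid} proves Theorem \ref{thm.rigid} and Corollary \ref{cor}.

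\section{Functional setting}\label{sec.func}

Let $(\Delta_l)_{l\ge0}$ be the inhomogeneous Littlewood--Paley blocks. The norm of $g$ in $B^\sigma_{p,q}(\R)$ is the $\ell^q$ norm of $(2^{l\sigma}\|\Delta_lg\|_{L^p})_l$, and the spaces on $I$ are defined by restriction. We recall from \cite{Tr} that $B^\sigma_{2,2}=H^\sigma$, that taking a primitive maps $B^\sigma_{p,q}(I)$ into $B^{\sigma+1}_{p,q}(I)$, and that on $I$
\begin{equation}\label{emb}
H^{m+2}\subset B^{m+1}_{1,q}\subset B^{m+1/p}_{p,q}\,,\qquad B^{m+1/p}_{p,1}\subset B^m_{\infty,1}\subset C^m\,,\qquad B^\sigma_{p,\infty}\subset B^{\sigma'}_{p,1}\quad(\sigma'<\sigma)\,.
\end{equation}
The norm and the scalar product of $L^2(I)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We fix an even function $\chi\in C_c^\infty(I)$ with $\chi=1$ on $[-\frac12,\frac12]$ and $0\le\chi<1$ elsewhere, and we set
\[
\chi_N(y):=\frac1N\sum_{j=N}^{2N-1}\chi(2^jy)\,.
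\]

\begin{lem}\label{lem.atoms}
Let $m\ge1$ and let $(g_j)$ be supported in $[-1,1]$ and bounded in $C^{m+2}(\R)$. Then
\[
\Big\|\frac1N\sum_{j=N}^{2N-1}2^{-mj}g_j(2^j\cdot)\Big\|_{B^{m+1}_{1,q}}\le CN^{\frac1q-1}\,.
\]
\end{lem}

\begin{proof}
The function $\tilde g_j:=2^{-mj}g_j(2^j\cdot)$ satisfies $\|\tilde g_j\|_{L^1}\le C2^{-(m+1)j}$ and $\|\tilde g_j^{(m+2)}\|_{L^1}\le C2^j$. Using the first bound for $l\le j$ and the second for $l>j$, we get $2^{(m+1)l}\|\Delta_l\tilde g_j\|_{L^1}\le C2^{-|l-j|}$. Young's inequality for sequences gives the claim.
\end{proof}

The opposite phenomenon occurs for $q=1$.

\begin{lem}\label{lem.pv}
Let $\beta\in(0,1)$, $\|u'-1\|_{C^\beta(\bar I)}\le\frac12$, $g\in B^0_{\infty,1}(I)$, and let $w\in C^\beta(\bar I)$ vanish at $\pm1$. If $gw^2/u$ is integrable, then
\[
\Big|\int_I\frac{g\,w^2}{u}\,dy\Big|\le C_\beta\|g\|_{B^0_{\infty,1}}\|w\|_{C^\beta}^2\,.
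\]
\end{lem}

\begin{proof}
If $u$ has no zero in $I$, then $|u|\ge\frac12(1-|y|)$ and $w^2\le\|w\|_{C^\beta}^2(1-|y|)^{2\beta}$, which is enough. Otherwise $u=(y-c)\tilde u$ with $c\in I$, $\tilde u\ge\frac12$ and $\|\tilde u\|_{C^\beta}\le2$. Extend $W:=w^2/\tilde u$ by zero, so that $\|W\|_{C^\beta(\R)}\le C\|w\|^2_{C^\beta}$, and extend $g$ to $\R$ with comparable norm. The integral is the limit as $\eta\to0$ of
\[
\int_{\eta<|z|<2}g(c+z)\frac{W(c+z)-W(c)}{z}\,dz+W(c)\sum_{l\ge0}\int_{\eta<|z|<2}\frac{\Delta_lg(c+z)}z\,dz\,.
\]
The first term is bounded by $C\|g\|_{L^\infty}\|W\|_{C^\beta}$. The $l$-th integral in the sum is bounded by $C\|\Delta_lg\|_{L^\infty}$. Indeed, on $|z|<2^{-l}$ we subtract $\Delta_lg(c)$ and use Bernstein's inequality. On $|z|>2^{-l}$ the bound is trivial for $l=0$. For $l\ge1$ we integrate by parts, using that $\Delta_lg$ has a primitive bounded by $C2^{-l}\|\Delta_lg\|_{L^\infty}$.
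\end{proof}

We shall also use Jacobi's identity. If $U$ is smooth and does not vanish on $[a,b]$, an integration by parts gives, for $\vf\in H^1(a,b)$,
\begin{equation}\label{jacobi}
\int_a^b\Big(\vf'^2+\frac{U''}U\vf^2\Big)dy=\int_a^bU^2\Big(\Big(\frac\vf U\Big)'\Big)^2dy+\Big[\frac{U'}U\vf^2\Big]_a^b\,.
\end{equation}
When $U''/U$ is bounded, $U$ may also have a simple zero at an endpoint where $\vf$ vanishes. The boundary term is then zero, because $\vf^2$ is $o$ of the distance to that endpoint.

\section{Shear equilibria with prescribed oscillating modes}\label{sec.shear}

We consider stream functions $\psi_0\in C^\infty(\bar I)$ whose velocity $U:=\psi_0'$ satisfies
\begin{equation}\label{flat}
U(\pm1)\ne0\,,\quad U\text{ has a zero}\,,\quad U\text{ is affine and non-constant near each zero}\,.
\end{equation}
Then $Q:=U''/U$ is smooth. Let $L:=-\pa_y^2+Q$, with Dirichlet conditions. We work in one of two settings. In the \emph{general setting}, $L$ acts on $L^2(I)$ and $y_*$ denotes the smallest zero of $U$. In the \emph{even setting}, $\psi_0$ is even, all spaces on $I$ consist of even functions, and $y_*:=0$. In both cases $\gamma:=U'(y_*)\neq0$.

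\begin{defn}
We call $\psi_0$ \emph{admissible} if \eqref{flat} holds and $L$ is invertible. The negative eigenvalues of $L$, which are simple, are denoted by $-k_1^2,\dots,-k_M^2$ with $k_j>0$, and their normalized eigenfunctions by $\phi_1,\dots,\phi_M$.
\end{defn}

We have $\phi_j(y_*)\ne0$. In the even setting this follows from $\phi_j'(0)=0$. In the general setting, if $\phi_j(y_*)=0$, then \eqref{jacobi} on $(-1,y_*)$ would give $-k_j^2\int_{-1}^{y_*}\phi_j^2\ge0$, which is impossible. We fix the signs by
\begin{equation}\label{sign}
\phi_j(y_*)/\gamma<0\,,\qquad j=1,\dots,M\,.
\end{equation}

\subsection{One dominant mode}

\begin{prop}\label{prop.one}
Let $\psi_*\in C^\infty(\bar I)$ have a critical point in $\bar I$, and let $k,\delta>0$, $q>1$. There is $\psi_0$, admissible in the general setting, such that
\[
\|\psi_0-\psi_*\|_{B^4_{1,q}}<\delta\,,\qquad k_1=k\,,\qquad k_j<k/2\quad\text{for }2\le j\le M\,.
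\]
If $\psi_*=\cou$, the same holds in the even setting, and moreover $\|\psi_0-\cou\|_{W^{4,1}}<\delta$.
\end{prop}

\begin{proof}
It is enough to approximate $U:=\psi_*'$ in $B^3_{1,q}$.

{\bf Step 1) Reduction to \eqref{flat}.} Adding a small affine function, we may assume that $U$ changes sign. Subtracting a small regular value different from $U(\pm1)$, we may assume that its zeros $y_1<\dots<y_m$ are simple and interior. Let $\gamma_i:=U'(y_i)$ and subtract from $U$ the function
\[
\sum_{i=1}^m\chi_N(y-y_i)\big(U(y)-\gamma_i(y-y_i)\big)\,.
\]
The $i$-th bracket is $(y-y_i)^2$ times a smooth function. So the correction tends to zero in $B^3_{1,q}$ by Lemma \ref{lem.atoms}, and for large $N$ it does not change the zeros. From now on $U$ is fixed and satisfies \eqref{flat}. For $U(y)=y$ this step is not needed.

{\bf Step 2) A problem with point interactions.} On $H^1_0(I)$ consider the forms
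\[
\fq(\vf):=\int_I(\vf'^2+Q\vf^2)\,dy\,,\qquad\fq_\mu(\vf):=\fq(\vf)+\sum_{i=1}^m\mu_i\vf(y_i)^2\,,
\]
where $\mu_1:=\mu$ and $\mu_i:=\nu$ for $i\ge2$. Let $\lambda_1(\mu)\le\lambda_2(\mu)\le\dots$ be the eigenvalues of $\fq_\mu$. We claim that there are $\mu_-<0<\nu$ such that, for all $\mu\in[\mu_-,\nu]$,
\begin{equation}\label{limit.spec}
\lambda_1(\mu_-)\le-2k^2\,,\quad\lambda_1(\nu)\ge-\tfrac18k^2\,,\quad\lambda_2(\mu)\ge-\tfrac18k^2\,,\quad\lambda_j(\mu)\ne0\ \ (j\ge2)\,.
\end{equation}
The first inequality holds for $\mu_-$ negative enough, independently of $\nu$: test with a fixed function that vanishes at $y_2,\dots,y_m$ but not at $y_1$.

By \eqref{jacobi}, $\fq\ge0$ on $E:=\{\vf\in H^1_0:\vf(y_i)=0\text{ for all }i\}$. If the second inequality failed along a sequence $\nu\to\infty$, the normalized ground states would be bounded in $H^1$, and a weak limit would be an element of $E$ with $\fq<0$. So it holds for large $\nu$. The third follows by min-max, since $\fq_\mu=\fq_\nu$ on the hyperplane $\vf(y_1)=0$.

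It remains to exclude the eigenvalue zero. If $m=1$, then $\lambda_2(\mu)$ is at least the minimum of $\fq$ on the $L^2$ unit sphere of $E$. This minimum is positive: by \eqref{jacobi}, a null vector is a multiple of $U$ on each side of $y_1$, and $U(\pm1)\neq0$. Let now $m\ge2$ and let $\vf$ be a zero mode. It solves $\vf''=Q\vf$ away from the $y_i$, and $\vf'$ jumps by $\mu_i\vf(y_i)$ at $y_i$. Normalize it by $\vf'(-1)=1/U(-1)$, and let $V$ be the smooth solution of $V''=QV$ with the same Cauchy data at $-1$. Since $U(y_i)=0$, both $U\vf'-U'\vf$ and $UV'-U'V$ are identically $1$. Hence $\vf(y_i)=V(y_i)=-1/\gamma_i$ and $\vf'(1)=1/U(1)$. Adding up the jumps of the piecewise constant function $V\vf'-V'\vf$, we find
\[
\sum_{i=1}^m\mu_i\gamma_i^{-2}=V(1)/U(1)\,.
\]
The right-hand side does not depend on $\mu,\nu$. So this is impossible for $\mu\ge\mu_-$ and large $\nu$, and \eqref{limit.spec} is proved.

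{\bf Step 3) Realization by a shear flow.} Let
\[
R_N(y):=\frac{y|y|\big(\chi(2^Ny)-\chi(2^{2N}y)\big)}{4N\log2}\,.
\]
This function is smooth, odd, and supported in $2^{-2N-1}\le|y|\le2^{-N}$. Writing the bracket as a telescoping sum, we get $\|R_N\|_{B^3_{1,q}}\le CN^{1/q-1}$ from Lemma \ref{lem.atoms}. A direct computation gives $\|R_N\|_{W^{3,1}}+\|R_N''\|_{L^\infty}\le C/N$ and
\begin{equation}\label{mass}
\int\Big|\frac{R_N''}y\Big|\,dy\le C\,,\qquad\int\frac{R_N''}y\,dy=2\int\frac{R_N}{y^3}\,dy=1\,.
\end{equation}
For $\mu\in[\mu_-,\nu]$ set $U_\mu:=U+\sum_i\mu_i\gamma_iR_N(\cdot-y_i)$. For large $N$ the corrections are supported where $U$ is affine, $U_\mu$ satisfies \eqref{flat} with the same zeros, and
\[
\frac{U_\mu''}{U_\mu}=Q+\sum_{i=1}^m\mu_i\frac{R_N''(y-y_i)}{y-y_i}\big(1+O(2^{-N})\big)\,.
\]
By \eqref{mass} and $H^1\subset C^{1/2}$, the quadratic form of $-\pa_y^2+U_\mu''/U_\mu$ differs from $\fq_\mu(\vf)$ by at most $C2^{-N/2}\|\vf\|^2_{H^1}$. By min-max, its $j$-th eigenvalue tends to $\lambda_j(\mu)$ uniformly in $\mu$, for each $j$. Since $\lambda_j\ge1$ on $[\mu_-,\nu]$ for some $j$, only finitely many eigenvalues need to be considered. By \eqref{limit.spec}, for large $N$ all eigenvalues but the first are nonzero and larger than $-k^2/4$. The first is continuous in $\mu$, so it equals $-k^2$ for some $\mu$. We take $\psi_0'=U_\mu$ and $\psi_0(0)=\psi_*(0)$.

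If $U(y)=y$, then $U_\mu=y+\mu R_N$ is odd and tends to $y$ in $W^{3,1}$, and the ground state is even. This proves the last statement.
\end{proof}

\subsection{Several prescribed modes}

We use the following theorem \cite[Chapters 3 and 6]{PT}. The map that sends an even potential in $L^2(-a,a)$ to its Dirichlet spectrum is a homeomorphism onto the set of strictly increasing sequences $\big((\frac{j\pi}{2a})^2+c+c_j\big)_{j\ge1}$, with the topology of $(c,(c_j))\in\R\times\ell^2$. The $j$-th eigenfunction is even exactly when $j$ is odd.

\begin{prop}\label{prop.many}
Let $k_1,\dots,k_M>0$ be distinct and let $\delta>0$, $q>1$. There is $\psi_0$, admissible in the even setting, with $\|\psi_0-\cou\|_{B^3_{1,q}}<\delta$ and such that the negative eigenvalues of $L$ are exactly $-k_1^2,\dots,-k_M^2$.
\end{prop}

\begin{proof}
Let $V(y):=y(1-\chi_N(y))$ and $a:=2^{-2N}$. Then $V=0$ on $[-a,a]$ and $V>0$ on $(a,1]$. By Lemma \ref{lem.atoms} we can fix $N$ so that $\|V-y\|_{B^2_{1,q}}$ is as small as we wish.

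Order the $k_j$ so that $\lambda^0:=(-k_1^2,\dots,-k_M^2)$ is increasing. Let $\mathcal B\subset\R^M$ be a closed ball centered at $\lambda^0$ consisting of strictly increasing negative vectors. For $\lambda\in\mathcal B$ consider the sequence
\[
\lambda_1,\ \tfrac12(\lambda_1+\lambda_2),\ \lambda_2,\ \dots,\ \lambda_M,\quad\text{followed by }(j\pi/2a)^2,\ j\ge2M\,.
\]
It is the Dirichlet spectrum of an even potential $Q_\lambda\in L^2(-a,a)$ that depends continuously on $\lambda$. On even functions the first $M$ eigenvalues are $\lambda_1,\dots,\lambda_M$, and the next is positive. We now make three modifications, each continuous in $\lambda$. Each changes the first $M$ even eigenvalues arbitrarily little, uniformly on $\mathcal B$, and leaves the next one positive.

{\bf Step 1) Smoothing.} Extend $Q_\lambda$ by zero and mollify it with an even kernel. Zero is still not a Dirichlet eigenvalue on $(-a,a)$. So the odd solution $U_\lambda$ of $U_\lambda''=Q_\lambda U_\lambda$ can be normalized by $U_\lambda(a)=1$. Its zeros in $[-a,a]$ are simple and interior, and they depend continuously on $\lambda$.

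{\bf Step 2) Flattening.} For each such zero $z$, subtract from $U_\lambda$ the function
\[
\chi\big(\tfrac{y-z}h\big)\big(U_\lambda(y)-U_\lambda'(z)(y-z)\big)\,,\qquad 0<h\ll1\,.
\]
The bracket vanishes to third order at $z$, since $U_\lambda''(z)=0$. Hence the zeros do not change, and the potential $U_\lambda''/U_\lambda$ stays bounded as $h\to0$ and changes only on a set of measure $O(h)$. Its eigenvalues therefore change by $O(h)$. We keep the name $U_\lambda$. With a cut-off in $|y|>a$ we also arrange that $U_\lambda\ge\frac12$ on $[a,1]$, keeping $U_\lambda$ odd.

{\bf Step 3) Gluing.} Let $U:=V+\eta U_\lambda$ with $\eta>0$ small. It satisfies \eqref{flat}, and $U''/U=U_\lambda''/U_\lambda$ on $[-a,a]$. We identify even functions with functions $\vf$ on $(0,1)$, with $\vf(1)=0$. By the Cauchy--Schwarz inequality,
\[
\vf(a)^2\le\int_a^1\frac{\eta^2\,dy}{(V+\eta/2)^2}\ \int_a^1U^2\Big(\Big(\frac\vf U\Big)'\Big)^2dy\,,
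\]
and the first factor tends to zero with $\eta$, by dominated convergence. Since $U'(a)/U(a)=U_\lambda'(a)$ is bounded, \eqref{jacobi} yields
\begin{equation}\label{robin}
\int_0^1\Big(\vf'^2+\frac{U''}U\vf^2\Big)\ge\bigg[\int_0^a\Big(\vf'^2+\frac{U_\lambda''}{U_\lambda}\vf^2\Big)+C_\eta\,\vf(a)^2\bigg]+\frac12\int_a^1U^2\Big(\Big(\frac\vf U\Big)'\Big)^2
\end{equation}
with $C_\eta\to+\infty$ independent of $\lambda$. Let $\lambda_j^{\rm R}$ be the eigenvalues of the Robin form in square brackets. As $C_\eta\to\infty$ they increase to the eigenvalues $\lambda_j^{\rm D}$ with Dirichlet condition at $a$, uniformly on $\mathcal B$ by Dini's theorem. For $j\le M$ we have $\lambda_j^{\rm R}<0$, so \eqref{robin} and min-max place the $j$-th eigenvalue of $L$ in $[\lambda_j^{\rm R},\lambda_j^{\rm D}]$. For small $\eta$ we have $\lambda_{M+1}^{\rm R}>0$. Then the right-hand side of \eqref{robin} is positive definite on a subspace of codimension $M$, so the next eigenvalue of $L$ is positive.

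Let $\mathcal E(\lambda)$ be the vector of the first $M$ eigenvalues of $L$. The map $\mathcal E$ is continuous, and we can make $|\mathcal E(\lambda)-\lambda|$ smaller than the radius of $\mathcal B$. By Brouwer's theorem the map $\lambda\mapsto\lambda^0+\lambda-\mathcal E(\lambda)$ has a fixed point, at which $\mathcal E(\lambda)=\lambda^0$. For $\eta$ small enough, $\psi_0(y):=\int_0^yU$ has all the required properties.
\end{proof}

\section{The nonlinear elliptic equation with counterterms}\label{sec.nonlin}

\subsection{The bifurcation theorem}

\begin{thm}\label{thm.bif}
{\bf (Bifurcation without small divisors).}
Let $\psi_0$ be admissible and let $\omega_j=k_j$ for $j\le\kappa$. Assume one of the following:
\begin{itemize}
\item[\rm(A)] $\kappa=1$, and $k_j<k_1/2$ for $2\le j\le M$;
\item[\rm(B)] $\kappa=M\ge2$, and $k_1,\dots,k_M$ are rationally independent.
\end{itemize}
Then, for any $\xi\in\R_{>0}^\kappa$ and all sufficiently small $\e>0$, there is a solution with frequency $\omega$ that satisfies \eqref{expansion}--\eqref{remainder} and $r_\e(\theta,\pm1)=0$. It is even in $\theta$, and in the even setting also in $y$.
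\end{thm}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.shear}]
Theorem \ref{thm.main} follows from Theorem \ref{thm.bif} in the even setting, with Proposition \ref{prop.one} if $\kappa=1$ and Proposition \ref{prop.many} if $\kappa\ge2$. The ``if'' part of Theorem \ref{thm.shear} follows from Proposition \ref{prop.one} and case (A), since $H^5\subset B^4_{1,q}$. For the converse we use \cite[Theorem 1.1]{HN}: a $C^2$ steady Euler velocity field in the closed strip, tangent to the boundary and with modulus bounded below by a positive constant, is a shear flow. If $\psi_*'$ has no zero, this applies to all smooth solutions close to $\psi_*$ in $C^1$.
\end{proof}

From here to the end of Section \ref{sec.proof} we assume the hypotheses of Theorem \ref{thm.bif}.

\subsection{The local nonlinearities and the counterterms}

The zeros of $U$ divide $\bar I$ into closed intervals $I_i$ on which $\psi_0$ is strictly monotone. On $I_i$ we have $\psi_0''=F_i(\psi_0)$. By \eqref{flat}, $F_i$ is constant near the critical values at the ends of its domain, and hence it is smooth. We extend it to $F_i\in C^\infty(\R)$, as a constant beyond these critical values. In the even setting we use the same $F_i$ on symmetric intervals. For $|z|$ small, the function equal to $F_i(\psi_0(y)+z)-\psi_0''(y)$ on $I_i$ vanishes for $y$ in a fixed neighborhood of the zeros of $U$. So it is smooth in $(y,z)$, and
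\begin{equation}\label{taylor}
F_i(\psi_0(y)+z)=\psi_0''(y)+Q(y)z+z^2\cN(y,z)\,,\qquad y\in I_i\,,
\end{equation}
with $\cN$ smooth on $\bar I\times[-z_0,z_0]$ for some $z_0>0$.

The linear solution and its trace on the line $y=y_*$ are
\begin{equation}\label{v0}
v_0:=\sum_{j=1}^\kappa\sqrt{\xi_j}\cos(\theta_j)\phi_j(y)\,,\qquad f(\theta):=\frac{v_0(\theta,y_*)}\gamma=-\sum_{j=1}^\kappa A_j\cos\theta_j\,.
\end{equation}
We have $D^2v_0=Lv_0$, and $A_j>0$ by \eqref{sign}.

Let $n:=2M-1$. In Section \ref{sec.inverse} we shall choose real numbers $t_0,\dots,t_n$ and functions $G_l\in C_c^\infty((-\infty,t_l))$, all independent of $\e$. We call $b_l\in C(K)$ \emph{compatible} if $Db_l=0$ on the open set $\{f<t_l\}$. For $v\in H^1_0(I)$ we define
\[
\lev(v):=\frac{(y-y_*)^2}{2\e}+\frac v\gamma\,,\qquad g_l(v):=\e^{-1/2}G_l(\lev(v))\,,\qquad\cN_\e(v):=v^2\cN(y,\e v)\,,
\]
\[
\cP(v,b):=\cN_\e(v)+\sum_{l=0}^nb_l\,g_l(v)\,.
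\]
The function $\cP(v,b)$ is the gradient with respect to $v$ of
\[
\cV(v,b):=\int_I\Big(\int_0^vz^2\cN(y,\e z)\,dz-\gamma\e^{-1/2}\sum_{l=0}^nb_l\int_{\lev(v)}^\infty G_l(z)\,dz\Big)dy\,.
\]
We look for $\Psi=\psi_0+\e v$ with $v=v_0+\e w$, where
\begin{equation}\label{main.eq}
D^2w-Lw=\cP(v_0+\e w,b)\,,\qquad w(\theta,\pm1)=0\,.
\end{equation}
The function $b_0(\theta)$ will be prescribed. The unknowns are $w$ and $b=(b_1,\dots,b_n)(\theta)$.

\begin{lem}\label{lem.nonlin}
For every $C_0>0$ and for $\e$ small enough the following hold.

\noindent$(i)$ On the ball $\|v\|_{H^1}\le C_0$, $|b_l|\le C_0$, the maps $g_l,\cN_\e$ with values in $L^1(I)$ and the function $\cV$ are smooth. They are bounded uniformly in $\e$, and so is each of their differentials.

\noindent$(ii)$ Let $\|w\|_{C(K;H^1_0)}\le C_0$, $v=v_0+\e w$, and let $b_l\in C^1(K)$ be compatible. If $Db_l(\theta)\ne0$, then $\lev(v(\theta))>\max\supp G_l$ on all of $I$.

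\noindent$(iii)$ If $(w,b)$ is a smooth solution of \eqref{main.eq} as in $(ii)$ for $l=0,\dots,n$, then $\Psi(\omega x,y)$ solves \eqref{euler}. Its vorticity is
\begin{equation}\label{vort}
\Omega:=(D^2+\pa_y^2)\Psi=F_i(\Psi)+\e^{3/2}\sum_{l=0}^nb_l\,G_l(\lev(v))\,,\qquad y\in I_i\,.
\end{equation}
\end{lem}

\begin{proof}
$(i)$ Since $H^1\subset L^\infty$, the functions $G_l^{(j)}(\lev(v))$ and $\int_{\lev(v)}^\infty G_l$ are bounded and supported in $|y-y_*|\le C\sqrt\e$. This compensates for the factor $\e^{-1/2}$ in $L^1$. A derivative in $v$ produces only a factor $1/\gamma$. The claim for $\cN_\e$ is clear.

$(ii)$ We have $f(\theta)\ge t_l$, and
\[
\lev(v)\ge\frac{(y-y_*)^2}{2\e}+f(\theta)-C|y-y_*|-C\e\ge t_l-C'\e\,.
\]

$(iii)$ Formula \eqref{vort} follows from \eqref{taylor} and \eqref{main.eq}. Near $y_*$ we have $\psi_0=\psi_0(y_*)+\frac\gamma2(y-y_*)^2$. Hence $\lev(v)=(\Psi-\psi_0(y_*))/(\gamma\e)$ near the support of $G_l(\lev(v))$, and this is a function of $\Psi$. Therefore
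\[
D\Psi\,\Omega_y-\Psi_y\,D\Omega=-\e^{3/2}\Psi_y\sum_{l=0}^n(Db_l)\,G_l(\lev(v))\,,
\]
which vanishes by $(ii)$.
\end{proof}

\subsection{Coordinates on the oscillating modes and the energy}

We write \eqref{main.eq} as the system
\begin{equation}\label{system}
Dw=\mom\,,\qquad D\mom=Lw+h\,,
\end{equation}
with $h=\cP(v,b)$. Let $\Pi$ be the projection onto the positive spectral subspace of $L$, and decompose
\[
w=\sum_{j=1}^Mu_j\phi_j+w_\perp\,,\qquad\mom=\sum_{j=1}^M\mom_j\phi_j+\mom_\perp\,,\qquad h_j:=\langle h,\phi_j\rangle\,.
\]
On the first mode we use the rotating coordinates $(\rho,\tau)$ defined by
\begin{equation}\label{rot}
u_1=\rho\cos\theta_1+\tau\sin\theta_1\,,\qquad\mom_1=k_1(-\rho\sin\theta_1+\tau\cos\theta_1)\,.
\end{equation}
Let $X:=(\tau,u_2,\mom_2,\dots,u_M,\mom_M)\in\R^n$. On the oscillating modes, \eqref{system} is equivalent to
\begin{align}
D\rho&=-k_1^{-1}h_1\sin\theta_1\,,\label{eq.rho}\\
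DX&=\sA X+\sS(\theta)h\,,\label{eq.X}
\end{align}
where
\[
\sA:=0\oplus\bigoplus_{j=2}^M\begin{pmatrix}0&1\\-k_j^2&0\end{pmatrix},\qquad\sS(\theta)h:=\big(k_1^{-1}h_1\cos\theta_1,\,0,h_2,\dots,0,h_M\big)\,.
\]
The operator $\sS(\theta)$ also acts on measures, in particular on the Dirac mass $\delta_{y_*}$.

With $v=v_0+\e w$ and $P:=Dv_0+\e\mom$, the energy is
\begin{equation}\label{energy}
\begin{aligned}
\cH&:=\tfrac12\|P\|^2-\tfrac12\langle Lv,v\rangle-\e\cV(v,b)\\
&\phantom{:}=\tfrac12\sum_{j=1}^\kappa k_j^2\xi_j+\e\Big(k_1^2\sqrt{\xi_1}\,\rho+\ell(\theta)X-\cV(v,b)+\tfrac\e2\big(\|\mom\|^2-\langle Lw,w\rangle\big)\Big)\,,
\end{aligned}
\end{equation}
where $\ell(\theta)X:=\sum_{j=2}^\kappa k_j\sqrt{\xi_j}\,(k_ju_j\cos\theta_j-\mom_j\sin\theta_j)$. We shall replace \eqref{eq.rho} by the requirement that the large bracket in \eqref{energy} vanish.

\section{A right inverse without small divisors}\label{sec.inverse}

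\subsection{Choice of the counterterms}

The eyes are located at the local minima of $x\mapsto f(\omega x)$. The next lemma says that impulses placed there can produce any change in $X$.

\begin{lem}\label{lem.span}
{\bf (Controllability).}
Let $\mathsf e(x):=e^{-\sA x}\sS(\omega x)\delta_{y_*}$. There are nondegenerate local minima $x_1,\dots,x_n>0$ of $x\mapsto f(\omega x)$ such that $\mathsf e(x_1),\dots,\mathsf e(x_n)$ is a basis of $\R^n$.
\end{lem}

\begin{proof}
Since $\phi_j(y_*)\ne0$, the components of $\mathsf e(x)$ are nonzero multiples of $\cos k_1x$ and of $\sin k_jx$, $\cos k_jx$, $j\ge2$. Let
\[
W(\theta):=\sum_{j=1}^M\alpha_j\cos\theta_j+\sum_{j=2}^M\beta_j\sin\theta_j\,,\qquad\theta\in\T^M\,,
\]
and suppose that $W(k_1x,\dots,k_Mx)=0$ at all nondegenerate local minima $x>0$. We have to show that $W=0$.

In case (A), these minima are the positive multiples of $T=2\pi/k_1$. The $n$ numbers $1$ and $e^{\pm ik_jT}$, $j\ge2$, are distinct, because $0<k_jT<\pi$. The corresponding Vandermonde matrix is invertible, so $W=0$.

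In case (B), regard $f$ as a function on $\T^M$ and let $\Sigma:=\{Df=0\}=\{\sum_jA_jk_j\sin\theta_j=0\}$. At a point of $\Sigma$ where $D^2f>0$ the flow is transversal to $\Sigma$. The forward orbit of $0$ is dense, so it crosses $\Sigma$ arbitrarily near that point, and these crossings are nondegenerate minima. Hence $W=0$ on $\Sigma\cap\{D^2f>0\}$. The translation by $(\pi,\dots,\pi)$ changes the signs of $f$ and $W$, so $W=0$ on $\Sigma\cap\{D^2f<0\}$ too.

Near each point of $\{0,\pi\}^M$ the set $\Sigma$ is a smooth hypersurface, and $D^2f$ cannot vanish on a nonempty open piece of it. Otherwise the flow would be tangent to that piece, and a function $\sum_jA_jk_j\sin(\theta_j+k_jx)$ would vanish on an interval, which is impossible for distinct $k_j$. By continuity, $W=0$ on $\Sigma$ near $\{0,\pi\}^M$. Evaluating at these points gives $\sum_j\pm\alpha_j=0$ for all choices of signs, so all $\alpha_j$ vanish. Finally $\theta_2,\dots,\theta_M$ are coordinates on $\Sigma$ near $0$, so all $\beta_j$ vanish.
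\end{proof}

For $l=1,\dots,n$ we choose a compact interval $J_l\subset(0,\infty)$ centered at $x_l$. We take these intervals so short that $f(\omega x)>f(\omega x_l)$ on $\pa J_l$, and that any $n$ vectors lying respectively in the convex hulls of $\mathsf e(J_1),\dots,\mathsf e(J_n)$ form a basis. Then we fix
\[
f(\omega x_l)<t_l<\min_{x\in\pa J_l}f(\omega x)\,,\qquad 0\le G_l\in C_c^\infty\big((f(\omega x_l),t_l)\big)\,,\quad G_l\not\equiv0\,.
\]

The term with $l=0$ serves to imprint all the frequencies on the solution. Choose $t_0>f(0)=\min f$ so close to $f(0)$ that
\begin{equation}\label{t0}
\{f<t_0\}\subset\{|\theta_1|<\tfrac12\}\,,\qquad G_1=\dots=G_n=0\ \text{ on }(-\infty,t_0]\,.
\end{equation}
Take $G_0\in C_c^\infty((-\infty,t_0))$ equal to $1$ near $f(0)$. Representing $\theta_1$ in $[-\pi,\pi)$, we set
\begin{equation}\label{b0}
b_0(\theta):=\chi(\theta_1)\sum_{j=1}^d2^{-j}\cos\Big(\theta_j-\frac{\omega_j}{\omega_1}\theta_1\Big)\,.
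\end{equation}
The sum is annihilated by $D$ for $|\theta_1|<\pi$. Hence $b_0$ belongs to $C^s(K)$ for all $s$, and it is even and compatible.

\subsection{The equation on the oscillating modes}

Let $\cT$ be the tangent space of $K$ if $d<\infty$, and the line $\R\omega$ if $d=\infty$. For $\vartheta\in\cT$ let $T_\vartheta h:=h(\cdot+\vartheta)$. Let $\sJ$ be the linear involution of $\R^n$ that changes the signs of $\tau,\mom_2,\dots,\mom_M$.

\begin{prop}\label{prop.inverse}
{\bf (Right inverse).}
For small $\e$ there is a linear operator $\cR:C(K;L^1)\to C(K;\R^n\times\R^n)$, $h\mapsto(X,b)$, with the following properties.

\noindent$(i)$ The functions $b_1,\dots,b_n$ are compatible, and
\begin{equation}\label{controlled}
DX=\sA X+\sS(\theta)\Big(h+\sum_{l=1}^nb_l\,g_l(v_0)\Big)\,.
\end{equation}
$(ii)$ The map $\cT\ni\vartheta\mapsto T_\vartheta\cR T_{-\vartheta}$ is smooth in operator norm. It is bounded uniformly in $\e$, and so is each of its derivatives.

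\noindent$(iii)$ If $h$ is even in $\theta$, then $b$ is even and $X(-\theta)=\sJ X(\theta)$.
\end{prop}

\begin{proof}
{\bf Step 1) The control matrix.} Let $\sB_l(\theta):=\sS(\theta)g_l(v_0(\theta))$. It depends only on $\theta_1,\dots,\theta_\kappa$, and by Lemma \ref{lem.nonlin}-$(i)$ its derivatives are bounded uniformly in $\e$. The substitution $y=y_*+\sqrt\e z$ shows that, uniformly as $\e\to0$,
\[
\sB_l(\theta)\to\bar G_l(f(\theta))\,\sS(\theta)\delta_{y_*}\,,\qquad\bar G_l(t):=\int_\R G_l(t+\tfrac12z^2)\,dz\,.
\]
Here $\bar G_l\ge0$ and $\bar G_l(f(\omega x_l))>0$. Let $\sM(\theta,x)$ be the $n\times n$ matrix with columns
\[
\int_{J_l\cap[0,x]}e^{-\sA x'}\sB_l(\theta+\omega x')\,dx'\,,\qquad l=1,\dots,n\,,
\]
and let $\sM(\theta):=\sM(\theta,\infty)$. As $\e\to0$, the $l$-th column of $\sM(0)$ tends to a positive multiple of a vector in the convex hull of $\mathsf e(J_l)$. So the limit matrix is invertible. Hence there is a set $\cO=\{\theta\in K:|\theta_j|<\eta\text{ for }j\le\kappa\}$, independent of $\e$, on which $\sM^{-1}$ is bounded uniformly for small $\e$. Reducing $\eta$, we also have
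\begin{equation}\label{ends}
f(\theta+\omega x)>t_l\qquad\text{for }\theta\in\cO,\ x\in\pa J_l,\ l=1,\dots,n\,.
\end{equation}
Let $\varrho\ge0$ be a smooth function of $\theta_1,\dots,\theta_\kappa$, supported in $\cO$, with $\varrho(0)>0$. Every forward orbit is dense in the compact group $K$. So there is $R>0$, with $J_l\subset(0,R)$ for all $l$, such that
\[
\mathsf m(\theta):=\int_0^R\varrho(\theta+\omega x)\,dx>0\qquad\text{for all }\theta\in K\,.
\]

{\bf Step 2) An integral formula.} Let $\Xi(\theta,x)$ be continuous on $K\times[0,R]$ and piecewise $C^1$ in $x$, with $\Xi(\cdot,R)=0$. Set $X_\Xi(\theta):=\int_0^Re^{\sA x}\,\Xi(\theta-\omega x,x)\,dx$. Then
\[
X_\Xi(\theta+\omega s)=\int_{s-R}^se^{\sA(s-x)}\,\Xi(\theta+\omega x,s-x)\,dx\,.
\]
Differentiating at $s=0$, we obtain
\begin{equation}\label{formula}
(D-\sA)X_\Xi(\theta)=\Xi(\theta,0)+\int_0^Re^{\sA x}(\pa_x\Xi)(\theta-\omega x,x)\,dx\,.
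\end{equation}

{\bf Step 3) Moving the source into $\cO$.} Let $\mathsf r:=\sS h$ and
\[
\Xi_1(\theta,x):=\frac{\mathsf r(\theta)}{\mathsf m(\theta)}\int_x^R\varrho(\theta+\omega x')\,dx'\,.
\]
By \eqref{formula}, $(D-\sA)X_{\Xi_1}=\mathsf r-\tilde{\mathsf r}$, where
\[
\tilde{\mathsf r}(\theta):=\varrho(\theta)\int_0^Re^{\sA x}\Big(\frac{\mathsf r}{\mathsf m}\Big)(\theta-\omega x)\,dx
\]
is supported in $\cO$.

{\bf Step 4) Cancelling the source.} Let $\mathsf a:=-\sM^{-1}\tilde{\mathsf r}$, extended by zero outside $\cO$, and let $\Xi_2(\theta,x):=\tilde{\mathsf r}(\theta)+\sM(\theta,x)\mathsf a(\theta)$. Then $\Xi_2(\cdot,R)=0$, and \eqref{formula} gives
\[
(D-\sA)X_{\Xi_2}=\tilde{\mathsf r}+\sum_{l=1}^nb_l\sB_l\,,\qquad b_l(\theta):=\int_{J_l}\mathsf a_l(\theta-\omega x)\,dx\,.
\]
Thus $X:=X_{\Xi_1}+X_{\Xi_2}$ solves \eqref{controlled}. If $J_l=[x^-,x^+]$, then $Db_l(\theta)=\mathsf a_l(\theta-\omega x^-)-\mathsf a_l(\theta-\omega x^+)$. By \eqref{ends} this vanishes where $f(\theta)\le t_l$, which proves $(i)$.

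The operator $h\mapsto(X,b)$ is a finite sum of compositions of $\sS$, of multiplications, and of operators $\mathsf r\mapsto\int_{-R}^R\mathsf K(\theta,x)\mathsf r(\theta-\omega x)\,dx$. All coefficients are smooth in $\theta_1,\dots,\theta_\kappa$, with derivatives bounded uniformly in $x$ and $\e$. Conjugation by $T_\vartheta$ only translates these coefficients. This proves $(ii)$.

{\bf Step 5) Symmetry.} We have $\sJ\sA=-\sA\sJ$ and $\sJ\sS(-\theta)=-\sS(\theta)$, and $v_0$, $f$ are even. Hence, if $(X,b)$ is the solution built above for the source $h(-\theta)$, then $(\sJ X(-\theta),b(-\theta))$ satisfies $(i)$ for the source $h$. This defines a second operator, of the same form as the first. Their average satisfies $(i)$--$(iii)$.
\end{proof}

\subsection{The equation on the hyperbolic modes}

Let $\Lambda:=L^{1/2}$ on the range of $\Pi$, where $\|\Lambda\vf\|$ is equivalent to $\|\vf\|_{H^1}$. From $\|\vf\|_{L^\infty}^2\le C\|\vf\|\|\Lambda\vf\|$, the spectral theorem and duality, we get
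\[
\|e^{-\Lambda|x|}\Pi\|_{L^1\to L^2}\le C|x|^{-1/2}e^{-c|x|}\qquad\text{for some }c>0\,.
\]
This bound is integrable. Therefore the formulas
\begin{equation}\label{hyp}
w_\perp:=-\frac12\int_\R\Lambda^{-1}e^{-\Lambda|x|}\Pi h(\theta-\omega x)\,dx\,,\qquad\mom_\perp:=\frac12\int_\R\sgn(x)\,e^{-\Lambda|x|}\Pi h(\theta-\omega x)\,dx
\end{equation}
define a bounded operator $C(K;L^1)\to C(K;H^1_0\times L^2)$ that commutes with translations. Testing with the eigenfunctions of $L$, we see that $Dw_\perp=\mom_\perp$ and $D\mom_\perp=Lw_\perp+\Pi h$ in $H^{-1}$. If $h$ is even in $\theta$, then $w_\perp$ is even and $\mom_\perp$ is odd.

\section{Proof of Theorem \ref{thm.bif}}\label{sec.proof}

{\bf Step 1) The fixed point.} On the Banach space $C(K;H^1_0\times L^2\times\R^n)$ we define a map $\Phi:Z=(w,\mom,b)\mapsto(w^+,\mom^+,b^+)$. With $v=v_0+\e w$, set
\[
h:=\cN_\e(v)+b_0g_0(v)+\sum_{l=1}^nb_l\big(g_l(v)-g_l(v_0)\big)\,,
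\]
\[
(X^+,b^+):=\cR h\,,\qquad h^+:=h+\sum_{l=1}^nb_l^+g_l(v_0)\,.
\]
Define $(w_\perp^+,\mom_\perp^+)$ by \eqref{hyp} with source $h^+$, and $\rho^+$ by
\[
k_1^2\sqrt{\xi_1}\,\rho^+:=\cV(v,b^+)-\ell(\theta)X^+-\tfrac\e2\big(\|\mom\|^2-\langle Lw,w\rangle\big)\,.
\]
Through \eqref{rot}, the components $\rho^+,X^+,w_\perp^+,\mom_\perp^+$ determine $(w^+,\mom^+)$.

By Lemma \ref{lem.nonlin}-$(i)$ and Section \ref{sec.inverse}, $\Phi(0)$ is bounded by a constant $C_1$ independent of $\e$. On the ball of radius $3C_1$ the differential of $Z\mapsto h\in C(K;L^1)$ is $O(\e)$. Indeed $w$ enters only through $\e w$, and $b_l$ is multiplied by $g_l(v)-g_l(v_0)=O(\e)$. It follows that the differentials of $X^+,b^+,h^+,\rho^+$, and hence of $\Phi$, are $O(\e)$. So for small $\e$ the map $\Phi$ is a contraction of this ball, and its fixed point $Z$ has norm at most $2C_1$.

The closed subspace where $w,b$ are even in $\theta$ and $\mom$ is odd is preserved by $\Phi$, so it contains $Z$. At the fixed point we have $h^+=\cP(v,b)$, the $b_l$ are compatible, and $\cH$ is constant on $K$ by \eqref{energy}. Moreover, system \eqref{system} with source $\cP(v,b)$ holds, except possibly for its component \eqref{eq.rho}.

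\smallskip\noindent
{\bf Step 2) Regularity in $\theta$.} We use the parameter trick of Angenent \cite{An}. For $\vartheta\in\cT$, the function $T_\vartheta Z$ is the fixed point of the contraction $\Phi_\vartheta:=T_\vartheta\Phi T_{-\vartheta}$. This map is given by the formulas for $\Phi$, with $v_0$, $b_0$, $\ell$ and the coefficients in \eqref{rot} translated, and with $\cR$ replaced by $T_\vartheta\cR T_{-\vartheta}$. By Lemma \ref{lem.nonlin}-$(i)$ and Proposition \ref{prop.inverse}-$(ii)$, $\Phi_\vartheta(Z)$ is jointly smooth in $(\vartheta,Z)$, with each derivative bounded uniformly in $\e$. By the implicit function theorem, $\vartheta\mapsto T_\vartheta Z$ is smooth, with uniform bounds. Thus
\begin{equation}\label{theta.reg}
\|Z\|_{C^s(K;H^1_0\times L^2\times\R^n)}\le C_s\qquad\text{for all }s\,.
\end{equation}
The smallness required of $\e$ does not depend on $s$.

\smallskip\noindent
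{\bf Step 3) The missing equation.} Write $\cP=\cP(v,b)$ and let $c:=D\rho+k_1^{-1}\langle\cP,\phi_1\rangle\sin\theta_1$ be the defect in \eqref{eq.rho}. Set $E:=Lv+\e\cP$. From \eqref{rot} we find
\[
Dv=P+\e c\cos(\theta_1)\phi_1\,,\qquad DP=E-\e ck_1\sin(\theta_1)\phi_1\,.
\]
In particular $E\in L^2(I)$. We now differentiate $\cH$ along the flow. By Lemma \ref{lem.nonlin}-$(ii)$, the terms containing $Db_l$ vanish. Hence
\[
0=D\cH=\langle DP,P\rangle-\langle E,Dv\rangle=-\e c\big(k_1\sin\theta_1\langle P,\phi_1\rangle+\cos\theta_1\langle E,\phi_1\rangle\big)\,.
\]
We have $\langle P,\phi_1\rangle=-k_1\sqrt{\xi_1}\sin\theta_1+O(\e)$ and $\langle E,\phi_1\rangle=-k_1^2\sqrt{\xi_1}\cos\theta_1+O(\e)$. So $c\,(k_1^2\sqrt{\xi_1}+O(\e))=0$. Thus $c=0$, and $w$ solves \eqref{main.eq}.

\smallskip\noindent
{\bf Step 4) Regularity in $y$.} We prove by induction on $m\ge2$ that
\begin{equation}\label{y.reg}
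\|w\|_{C^s(K;H^m)}\le C_{s,m}\,\e^{\frac34-\frac m2}\qquad\text{for all }s\,.
\end{equation}
By \eqref{theta.reg}, the previous cases of \eqref{y.reg} and $H^{j+1}\subset C^j$, we have $\|w\|_{C^s(K;C^j)}\le C\e^{-j/2}$ for $0\le j\le m-2$ and all $s$. On the set $|y-y_*|\le C\sqrt\e$, which supports the $g_l(v)$, it follows that $|\pa_\theta^\alpha\pa_y^j\lev(v)|\le C\e^{-j/2}$ for the same $j$. By the chain rule,
\[
|\pa_\theta^\alpha\pa_y^jg_l(v)|\le C\e^{-\frac12-\frac j2}\,,\qquad|\pa_\theta^\alpha\pa_y^j\cN_\e(v)|\le C\e^{-\frac j2}\,.
\]
The size of the support gains a factor $\e^{1/4}$ in the $L^2$ norm of the first expression. Hence $\|\cP\|_{C^s(K;H^{m-2})}\le C\e^{3/4-m/2}$, and the equation $w_{yy}=-D^2w+Qw+\cP$ gives \eqref{y.reg}.

Therefore $\Psi_\e:=\psi_0+\e v_0+\e^2w$ is smooth, and $r_\e=\e^2w$ satisfies \eqref{remainder}. By Lemma \ref{lem.nonlin}-$(iii)$, $\Psi_\e(\omega x,y)$ solves \eqref{euler}. In the even setting all the functions above are even in $y$.

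\smallskip\noindent
{\bf Step 5) No frequency is lost.} Suppose that $\Psi_\e(\cdot+\vartheta,\cdot)=\Psi_\e$ for some $\vartheta\in K$. For $j\le\kappa$, the Fourier coefficient of $\Psi_\e$ at the character $e^{i\theta_j}$ is $\frac\e2\sqrt{\xi_j}\phi_j+O(\e^2)\ne0$. So $\vartheta_1=\dots=\vartheta_\kappa=0$, and $f(\vartheta)=f(0)$.

At the points $(0,y_*)$ and $(\vartheta,y_*)$ we thus have $\lev(v)=f(0)+O(\e)$. By \eqref{t0}, at these points $G_0(\lev(v))=1$ and $G_l(\lev(v))=0$ for $l\ge1$. By \eqref{vort}, the values of the vorticity there are $\gamma+\e^{3/2}b_0(0)$ and $\gamma+\e^{3/2}b_0(\vartheta)$. They must be equal, so \eqref{b0} gives $\sum_j2^{-j}\cos\vartheta_j=\sum_j2^{-j}$. Hence $\vartheta=0$, and the proof is complete.\qed

\section{Rigidity and optimality of the thresholds}\label{sec.rigid}

The proof of the first part of Theorem \ref{thm.rigid} follows the energy argument for $\psi_x$ in \cite{LZ}, see also \cite{GLQ}. We add Lemma \ref{lem.pv}, which reaches the critical space, and a weight in $x$.

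\begin{proof}[Proof of Theorem \ref{thm.rigid}-$1)$]
Decreasing $\beta$, we may assume that $2\beta+\frac1p<1$. The function $\psi$ is constant on each wall. So it is the sum of $\frac12y^2$, an affine function of $y$, and a bounded function $\vf$ that vanishes on the walls and solves $\Delta\vf=\Omega-1$. The maximum principle in the strip and the Schauder estimates give $\|\vf\|_{C^{2,\beta}}\le C\delta_0$. Hence $u:=\psi_y$ satisfies $\|u_y-1\|_{C^\beta}\le\frac12$ for small $\delta_0$. The function $v:=\psi_x$ is bounded in $C^1$ and vanishes on the walls, and
\[
\Delta v=\Omega_x=v\,\Omega_y/u\qquad\text{almost everywhere}\,.
\]
Let $\zeta\in C_c^\infty(\R)$ and $w:=\zeta(x)v$. Testing with $\zeta^2v$, we get
\[
\iint|\nabla w|^2=\iint\zeta'^2v^2-\iint\frac{\Omega_y\,w^2}u\,,
\]
where the last integrand equals $\zeta^2v\,\Omega_x$ and is integrable. We apply Lemma \ref{lem.pv} for almost every $x$. Then we use H\"older's inequality on each interval $(i,i+1)$ and the embeddings
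\[
H^1\big((i,i+1)\times I\big)\subset H_x^{\frac12-\beta}H_y^{\frac12+\beta}\subset L_x^{1/\beta}C_y^\beta\,.
\]
By \eqref{small}, this gives
\[
\Big|\iint\frac{\Omega_y\,w^2}u\Big|\le C\delta_0\sum_{i\in\Z}\|w\|_{H^1((i,i+1)\times I)}^2\le C'\delta_0\iint|\nabla w|^2\,.
\]
Choose $C'\delta_0\le\frac12$. By Poincar\'e's inequality in $y$,
\[
\frac{\pi^2}4\iint\zeta^2v^2\le\iint|\nabla w|^2\le2\iint\zeta'^2v^2\,.
\]
Since $v$ is bounded, the inequality between the outer terms extends to all $\zeta\in H^1(\R)$. Taking $\zeta=e^{-|x|}$ and using $\pi^2/4>2$, we conclude that $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigid}-$2)$]
Let $U:=\psi_0'$. By density of the orbit, $D\Psi_\e\,\pa_y\Omega_\e=\pa_y\Psi_\e\,D\Omega_\e$ on $K\times I$, where $\Omega_\e:=(D^2+\pa_y^2)\Psi_\e$. We divide by $\e$, pass to the limit in $C(K;L^2)$ and take Fourier coefficients. We find that $\phi=\phi_j\in C^2(\bar I)$ solves Rayleigh's equation
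\begin{equation}\label{rayleigh}
(U\phi'-U'\phi)'=k^2U\phi\,,\qquad\phi(\pm1)=0\,,
\end{equation}
with $k=\omega_j$. The limit is the same if, as in \cite{FMM}, one adds to \eqref{expansion} a shear flow tending to zero in $H^3$ and lets the frequency vector depend on $\e$ and converge to $\omega$.

Suppose that a solution $\phi$ of \eqref{rayleigh} with $k>0$ vanishes at both ends of an interval $J$ in whose interior $U\ne0$. Since $U'>0$, we have $\phi/U\in C^1(\bar J)$. Multiplying \eqref{rayleigh} by $\phi/U$ gives
\[
\int_J\Big(U^2\big((\phi/U)'\big)^2+k^2\phi^2\Big)dy=0\,,
\]
so $\phi=0$ on $J$. In particular, nonzero solutions exist only if $U$ has a zero $c\in I$, and this zero is unique.

Suppose that $\phi(z)=0$ for some $z\in I$. Then $\phi$ vanishes between $z$ and a wall on the same side of $c$. By uniqueness for the differential equation and by continuity, $\phi(c)=0$. Then $\phi$ vanishes on both sides of $c$. We conclude that each $\phi_j$ has a strict sign in $I$.

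On the other hand, if $\kappa\ge2$, then \eqref{rayleigh} gives $\phi_1''\phi_2-\phi_2''\phi_1=(\omega_1^2-\omega_2^2)\phi_1\phi_2$. Hence $\int_I\phi_1\phi_2=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The existence statements follow from Theorem \ref{thm.main} and \eqref{emb}. We take $\kappa=1$ in $(i)$, and $d=1$, $\omega_1=2\pi/T$ in $(iii)$. In the latter case the vorticity of $\Psi_\e$ tends to $\psi_0''$ in $C^2$, and $\psi_0''-1$ depends only on $y$.

Suppose now that the condition on $(\sigma,q)$ fails. In $(i)$ we then have $B^\sigma_{p,q}\subset B^3_{\infty,1}\subset C^3$. So smallness of $\Psi-\cou$ in $C^3(K;B^\sigma_{p,q})$ implies \eqref{small}, and $\Psi$ is a shear flow, which Definition \ref{def.sol} excludes. In $(ii)$ we have $B^\sigma_{p,q}\subset C^2$, and Theorem \ref{thm.rigid}-$2)$ applies.

In $(iii)$, the function $\Omega-1$ is small in the two-dimensional space $B^{1+1/p}_{p,1}$, which embeds in $C^\beta$ for $0<\beta<1-\frac1p$. Extend $\Omega-1$ in $y$ to a function $g$ of comparable norm. The blocks in $y$ alone satisfy $\|\Delta^y_jg\|_{L^p}\le C\sum_{l\ge j-3}\|\Delta_lg\|_{L^p}$. By Minkowski's inequality, $g$ is therefore small in $L^p_x(B^{1+1/p}_{p,1})\subset L^p_x(B^1_{\infty,1})$. Again \eqref{small} holds, and the solution is a shear flow.
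\end{proof}

\end{document}
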